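\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \textbf{Fate of the Cardy-Hamber line of the $O(N)$ models\\[2pt] from exact two-dimensional data}}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We determine the fixed points of the $O(N)$ models near $(d,N)=(2,2)$, where Cardy and Hamber predicted a line of fixed-point collisions and where functional renormalization has been inconclusive. We keep their hypothesis of an analytic flow of the stiffness and the vortex fugacity, but do not assume that the sign of the fugacity is immaterial for $N\neq2$. The exact two-dimensional exponents then force a source term $4(N-2)/\pi^2$ in the flow of the fugacity. This term removes the collision. The correction-to-scaling exponent $\omega$, which was predicted to vanish, has as a function of $N$ the minimum $1.946\sqrt{d-2}$ to leading order in $d-2$. The line is not replaced by a smooth crossover either. Using the known Bethe-ansatz running coupling, we show that for $N\to2^+$ the family of fixed points folds twice, at $d-2\simeq0.203\,(N-2)$ and at $d-2\simeq0.208\,(N-2)$. On both lines $\nu^{-1}$ vanishes as a square root. Between them two critical fixed points coexist with a stable one. We give the leading expressions for $\nu$, $\eta$ and $\omega$, and check the flow against exact results not used to fix it.

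\tableofcontents

\section{Introduction}
\label{sec:intro}
Much of our knowledge of the critical $O(N)$ models comes from treating the number of components $N$ and the dimensionality $d$ as real parameters. The Wilson-Fisher fixed point is reached in this way from $d=4$ \cite{WF}, and the fixed point of the nonlinear sigma model from $d=2$ at $N>2$ \cite{Polyakov,BZJ}. Whether such expansions describe a single analytic family depends on the singularities of the critical exponents in the $(d,N)$ plane.

The natural place to look for these singularities is the Kosterlitz-Thouless (KT) point $(d,N)=(2,2)$ \cite{Kosterlitz}. It borders on the sigma-model regime, on the exactly solved models with $d=2$, $N<2$ \cite{Nienhuis}, and on the vortex-driven transitions with $N=2$, $d>2$ \cite{NF}. Cardy and Hamber (C-H) \cite{CH} described its vicinity by one pair of renormalization group (RG) equations. They found a line, starting at the KT point, on which two fixed points cross and exchange stability. On this line the exponents have a kink and the subdominant RG eigenvalue $e_2=-\omega$ is zero.

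Chlebicki and Jakubczyk \cite{CJ} tested this prediction with the functional RG. They found $e_2$ far from zero for $d\gtrsim2.2$ and excluded the line near $d=3$. Their truncation could not resolve $e_2$ closer to $d=2$. They therefore left open whether the line exists in a narrow strip, and suggested that it is a smooth crossover all the way to the KT point. Their later work \cite{CJ2} treats $d<2$. More recently De Cesare and Rychkov \cite{DR1,DR2}, building on Refs.~\cite{Nahum,Jones}, used a protected operator to argue that for integer $N\geq3$ the sigma-model fixed point is distinct from the Wilson-Fisher one and probably disappears by annihilation. We know of no work that settles the structure near $(2,2)$.

In this paper we settle it under the analyticity hypothesis of C-H. Neither the collision nor the smooth crossover is realized. We write
\begin{equation}
\epsilon=d-2,\qquad \delta=N-2,\qquad m=\frac{4\delta}{\pi^2},
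\end{equation}
and denote by $K=2+u$ the stiffness, normalized to equal the scaling dimension of a vortex, and by $y$ the vortex fugacity. There are three results.
\begin{enumerate}
\item At leading order the flow near the KT point is
\begin{equation}
\dot u=2\epsilon-m-y^2,\qquad \dot y=m-uy .
\label{main}
\end{equation}
The term $m$ in the second equation is absent from Ref.~\cite{CH}, although it is of the same order as the terms kept there.
\item The subdominant eigenvalue does not vanish. At fixed small $\epsilon>0$, and for $N$ near 2,
\begin{equation}
\min_N\omega=\tfrac23\big(7\sqrt7-10\big)^{1/2}\sqrt\epsilon+O(\epsilon)\approx1.946\sqrt\epsilon .
\label{gap}
\end{equation}
\item For small $\delta>0$ the vortex-driven and the sigma-model fixed points lie on one analytic curve, which folds at
\begin{equation}
\epsilon_-=\frac m2+\frac38\,m^{4/3}+O(m^{5/3}),\qquad
\epsilon_+=\psi_*\frac m2+O(m^2).
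\label{folds}
\end{equation}
Here $\psi_*\approx1.028$ is the maximum of an explicit function. At the folds it is the thermal eigenvalue $e_1=\nu^{-1}$ that vanishes. For $\epsilon_-<\epsilon<\epsilon_+$ there are two critical fixed points and a stable one.
\end{enumerate}
As in Ref.~\cite{CH}, the existence of an analytic flow at noninteger $d$ and $N$ is assumed and not constructed. The other inputs are published two-dimensional results: the Coulomb-gas exponents \cite{Nienhuis} and, for the third statement, the Bethe-ansatz running coupling of Mann and Polchinski \cite{MP1,MP2}. Given these, the statements hold whatever the higher-order terms of the flow may be.

Sec.~\ref{sec:ch} recalls the C-H equations and Sec.~\ref{sec:flow} states our assumptions. In Sec.~\ref{sec:d2} we fix the flow by matching at $d=2$. Sec.~\ref{sec:line} contains the derivation of Eqs.~\eqref{gap} and \eqref{folds} and of the exponents. Sec.~\ref{sec:fp} discusses the resulting fixed points, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:psi} proves the bounds needed to count the folds. Appendix~\ref{app:check} checks the flow at the next order.

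\section{The Cardy-Hamber approach}
\label{sec:ch}
Let $g$ be the sigma-model coupling and $K=\pi/g$. After a rescaling of the fugacity the equations of Ref.~\cite{CH} read
\begin{equation}
\dot K=\epsilon K-\delta F(K)-y^2+\dots,\qquad \dot y=(2-K)\,y+\dots
\label{CHeq}
\end{equation}
The dot is the derivative with respect to the logarithm $\ell$ of the length scale, and $F$ is the sigma-model beta function at first order in $\delta$. One family of fixed points has $y=0$ and $\epsilon K=\delta F(K)$. The other has $K=2$ and $y^2=2\epsilon-\delta F(2)$, with eigenvalues $\pm\sqrt2\,y$. The families cross at $2\epsilon=\delta F(2)$. If $\sqrt2\,y$ is matched to the two-dimensional value $\nu^{-1}\simeq(4/\pi)\sqrt{-\delta}$, one finds $F(2)=8/\pi^2$, and the C-H line is $\epsilon=m$.

The crossing relies on the invariance of the line $y=0$, which in Eq.~\eqref{CHeq} follows from the symmetry $y\to-y$. At $(d,N)=(2,2)$ this symmetry holds because vortices come in neutral pairs. For $N\neq2$ there is no conserved winding number to enforce it, so we do not impose it.

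\section{Flow equations near the Kosterlitz-Thouless point}
\label{sec:flow}
We make three assumptions.
\begin{itemize}
\item[(A1)] After the other, irrelevant, couplings have been eliminated, the $O(N)$-symmetric flow is $\dot K=\beta_K$, $\dot y=\beta_y$. The functions $\beta_K$, $\beta_y$ and the anomalous dimension $\eta$ are analytic in $(K,y,\epsilon,\delta)$ for small $y,\epsilon,\delta$ and for $K$ in a neighborhood of $[2,K_{\max}]$, where $K_{\max}$ is large and fixed.
\item[(A2)] At $\epsilon=\delta=0$ the flow is that of Kosterlitz \cite{Kosterlitz}. Thus $\beta_K$ and $\eta$ are even in $y$, $\beta_y$ is odd, and
\begin{equation}
\beta_K=-y^2\,[1+O(u,y^2)],\qquad \beta_y=(2-K)y+O(y^3),\qquad \eta=\frac1{2K}+O(y^2).
\end{equation}
\item[(A3)] At $N=2$ the theory without vortices is a free scalar in any $d$. Thus $\beta_K=\epsilon K$ and $\beta_y=0$ at $\delta=y=0$, as in Ref.~\cite{NF}.
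\end{itemize}
The C-H equations satisfy all three. If the functions are only smooth, our conclusions hold with ``smooth'' in place of ``analytic''.

The substantive assumption is (A1). Its content at $d=2$ is tested below. Its extension to $d\neq2$ remains a hypothesis: vortices need not be local objects there \cite{DR1}, and the spectrum for $d\to2$ can be larger than at $d=2$ \cite{Zan}.

We assign weight 1 to $u$ and $y$ and weight 2 to $\epsilon$ and $\delta$, and write $O_n$ for terms of weight at least $n$. The most general flow obeying (A1)--(A3) is
\begin{equation}
\dot u=2\epsilon-a\delta-y^2+O_3,\qquad
\dot y=b\delta-uy+O_3,\qquad
\eta=\frac14-\frac u8+O_2,
\label{general}
\end{equation}
with two constants $a$ and $b$. We define $F(K)=-\partial_\delta\beta_K$ at $y=\epsilon=\delta=0$, so that $a=F(2)$. The C-H equations have $b=0$. Away from $K=2$ the source $b\delta$ can be absorbed in a shift of $y$ of order $\delta/u$, but this shift is singular at the KT point.

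\section{Dimensionality $d=2$}
\label{sec:d2}

\subsection{The range $N<2$}
\label{sec:below}
Put $N=2\cos(\pi s/2)$ with small $s>0$, so that $m=-s^2+O(s^4)$. The critical point tends to the KT point as $s\to0$. Its exponents are \cite{Nienhuis}
\begin{equation}
\nu^{-1}=\frac{4s}{2+s},\qquad \eta=\frac{2+s}{8}-\frac{s^2}{2(2+s)} .
\label{exact}
\end{equation}
These two expressions determine $a$ and $b$.

At $\epsilon=0$ the condition $\beta_K=0$ gives $y^2=O(\delta)$, so $y=O(s)$. Hence $\eta=1/(2K)+O(s^2)$, and comparison with Eq.~\eqref{exact} gives $u=-s+O(s^2)$. The stability matrix of Eq.~\eqref{general} is
\begin{equation}
M=\begin{pmatrix}0&-2y\\-y&-u\end{pmatrix}+O_2 ,
\label{matrix}
\end{equation}
so its eigenvalues satisfy $e^2+ue-2y^2=O(s^3)$. One of them must be $e_1=2s+O(s^2)$, which gives $y^2=s^2+O(s^3)$. We fix the sign convention for the fugacity by taking $y>0$ at this fixed point. The fixed-point equations now read $a\delta=-s^2+O(s^3)$ and $b\delta=-s^2+O(s^3)$. Therefore
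\begin{equation}
a=b=\frac4{\pi^2},
\label{ab}
\end{equation}
which establishes Eq.~\eqref{main}. The coefficient $b$ is nonzero because $\eta-1/4$ is of order $\sqrt{2-N}$. With $b=0$ it would be of order $2-N$.

No freedom is left, and the second eigenvalue, $e_2=-s+O(s^2)$, is a prediction. Besides the energy, the exact spectrum \cite{DSZ} contains another singlet that becomes marginal at $N=2$. It belongs to the four-leg operator \cite{GZ} and has
\begin{equation}
e_2=-s+\frac{s^2}{4(2+s)},
\label{fourleg}
\end{equation}
as predicted. The C-H equations give $-2s$ instead.

Eq.~\eqref{main} also has the fixed point $(u,y)=(s,-s)$, with eigenvalues $-2s$ and $s$. These are the values for the dense loop phase, including its instability to loop crossings \cite{JRS}. For $N>2$ the two fixed points become a complex-conjugate pair, as expected \cite{GZ}.

The C-H equations cannot be repaired by higher-order terms analytic in $u$, $y^2$ and $\delta$. For such a flow we may use $w=\dot u$ as a coordinate in place of $y^2$. At $\delta=0$ the line $w=0$ consists of fixed points, so
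\[
\dot w=\delta\,P(u,\delta)+w\,Q(u,w,\delta),
\]
with $Q(0,0,0)=0$ by (A2). At a fixed point with $\delta\ne0$ we have $P=0$, $e_1e_2=-\delta\,\partial_uP$ and $e_1+e_2=Q$. The exact product $e_1e_2\simeq-2s^2$ requires $\partial_uP(0,0)\neq0$. Then $u=O(\delta)$ and $e_1+e_2=O(s^2)$, whereas the exact sum is $s+O(s^2)$.

\subsection{The range $N>2$}
\label{sec:above}
Mann and Polchinski took the limit $N\to2^+$ of the Bethe ansatz for the $O(N)$ sigma model in their work on supercoset models. We use their result in the form of Eqs.~(2.21), (2.25) and (2.29) of Ref.~\cite{MP2}; see also Sec.~4 of Ref.~\cite{MP1}. Their $g^2$ is our $g$ and their $\chi$ is our $\pi T$.

Let $E$ be the energy in units of the mass gap, and hold $T=(\delta/\pi)\ln E$ fixed as $\delta\to0^+$. The running stiffness then tends to
\begin{equation}
K(T)=2h(T)^2,\qquad h(T)=1+\int_0^TG_T(t)\,dt,
\label{MP}
\end{equation}
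where $G_T$ solves
\begin{equation}
G_T=k+\mathcal K G_T,\qquad k(t)=\frac1{\pi(1+t^2)},\qquad
(\mathcal Kf)(t)=\int_0^Tk(t-t')f(t')\,dt' .
\label{love}
\end{equation}
The operator $\mathcal K$ preserves positivity, and its norm is at most $(2/\pi)\arctan(T/2)<1$.

We now extract $F$. Let $\xi=(1-\mathcal K)^{-1}1$. Since $\mathcal K$ is symmetric and commutes with $t\to T-t$, we have $h=\xi(0)=\xi(T)$. Differentiating $\xi=1+\mathcal K\xi$ with respect to $T$ gives $\partial_T\xi(t)=G_T(T-t)\,\xi(T)$. Hence $h'=G_T(T)\,h$, and
\begin{equation}
\frac{d\ln K}{dT}=\frac2\pi\,\psi(T),\qquad \psi(T)\equiv\pi G_T(T)>0 .
\label{KT}
\end{equation}
Thus $K$ increases from $K(0)=2$. It is unbounded, since $K\simeq\pi T/2$ at weak coupling \cite{MP2}.

On the sigma-model trajectory at $K>2$ the fugacity is irrelevant and of order $\delta$, so $\dot K=-\delta F(K)+O(\delta^2)$. Since $\dot T=-\delta/\pi$, we find
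\begin{equation}
\frac{F(K)}K=\frac2{\pi^2}\,\psi(T).
\label{F}
\end{equation}
Because $\psi(0)=1$, this gives $F(2)=4/\pi^2$. The $S$-matrix at $N>2$ therefore confirms the value of $a$ obtained in Eq.~\eqref{ab} from $N<2$. It excludes the value $8/\pi^2$ required by the C-H equations.

Iterating Eq.~\eqref{love} gives
\begin{equation}
\psi(T)=\sum_{n\geq0}\Big(\frac T\pi\Big)^n\int_{[0,1]^n}W_n\,dt_1\cdots dt_n,\qquad
W_n=\prod_{j=0}^n\frac1{1+T^2(t_{j+1}-t_j)^2},
\label{neumann}
\end{equation}
with $t_0=0$ and $t_{n+1}=1$. The $n=0$ term is $1/(1+T^2)$. For $n\geq1$ the integral equals $1-(n+3)T^2/6+O(T^4)$. Therefore
\begin{equation}
\psi=1+\frac T\pi-\Big(1-\frac1{\pi^2}\Big)T^2-\Big(\frac2{3\pi}-\frac1{\pi^3}\Big)T^3
+\Big(1-\frac5{6\pi^2}+\frac1{\pi^4}\Big)T^4+O(T^5).
\label{series}
\end{equation}
By Eq.~\eqref{KT}, $u=4T/\pi+O(T^2)$, so
\begin{equation}
\psi=1+\frac u4+O(u^2).
\label{slope}
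\end{equation}
The ratio $F/K$ thus grows with $K$ near the KT point, although it decays as $1/(2K)$ at weak coupling. This is the origin of the folds. Appendix~\ref{app:check} recovers the coefficient $1/4$ without using Eq.~\eqref{love}.

In Appendix~\ref{app:psi} we prove that there is a $T_*\in(0,1/4)$ such that
\begin{equation}
\psi'>0\ \text{on}\ [0,T_*),\quad \psi''(T_*)<0,\quad \psi'<0\ \text{on}\ (T_*,\tfrac34],\quad \psi<0.95\ \text{on}\ [\tfrac34,\infty).
\label{shape}
\end{equation}
In particular $\psi_*=\psi(T_*)>1$ is the global maximum. The terms displayed in Eq.~\eqref{series} give $T_*\approx0.18$, $\psi_*\approx1.028$ and $K(T_*)\approx2.25$. The arguments below use Eq.~\eqref{shape} and do not depend on these approximate values.

\section{The Cardy-Hamber line}
\label{sec:line}
We solve the fixed-point equations for $(d,N)$ in terms of the couplings. This is done in two overlapping regions.

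\paragraph{Inner region.} At the KT point Eq.~\eqref{main} gives
\begin{equation}
\frac{\partial(\beta_K,\beta_y)}{\partial(2\epsilon,m)}=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\label{jac}
\end{equation}
This matrix is invertible because $b\neq0$. By the implicit function theorem, all nearby fixed points lie on one nonsingular surface, on which $\epsilon$ and $m$ are analytic functions of $(u,y)$. Two families of fixed points therefore cannot cross there.

Both functions vanish on the Kosterlitz fixed line $y=0$, so they are divisible by $y$. To quadratic order $m=uy$ and $2\epsilon=uy+y^2$. The function $v=m/y=u+O(u^2+y^2)$ is analytic and can replace $u$ as a coordinate. Writing $2\epsilon/y=v\rho(v)+yH(v,y)$, we obtain the exact parametrization
\begin{equation}
m=vy,\qquad 2\epsilon=m\,\rho(v)+y^2H(v,y),
\label{surface}
\end{equation}
with $\rho$ and $H$ analytic and $\rho(0)=H(0,0)=1$. It holds for $|v|,|y|\le r_0$, with $r_0$ small and fixed. We put $r=(v^2+y^2)^{1/2}$.

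\paragraph{Outer region.} For $2+r_0/2\leq K\leq K_{\max}$ the derivative $\partial_y\beta_y\simeq2-K$ is bounded away from zero. The equation $\beta_y=0$ then has a unique small solution $y$, which is $O(\delta)$ by (A3). Substituting it and using (A2) and (A3) gives
\begin{equation}
\beta_K=\epsilon K-\delta F(K)+O(\epsilon\delta,\delta^2).
\label{reduced}
\end{equation}
For $\delta\ne0$ the fixed points are therefore given by
\begin{equation}
R\equiv\frac{2\epsilon}m=\psi(T)+O(\delta),\qquad K=K(T).
\label{outer}
\end{equation}
The remainder is analytic, so this relation may be differentiated in $T$. Letting $\delta\to0$ in the overlap of the two regions identifies $\rho$ with $\psi$. Eq.~\eqref{slope} then gives
\begin{equation}
\rho(v)=1+\frac v4+O(v^2).
\label{rho}
\end{equation}

By the \emph{physical sheet} we mean the part of the inner surface with $y>0$ and $\epsilon\geq0$, together with its continuation into the outer region at $\delta>0$. It contains the critical points at $d=2$, $N<2$ (where $v\simeq-y$), those at $N=2$, $d>2$ (where $v=0$), and the sigma-model fixed points (at large $K$).

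\subsection{Subdominant eigenvalue}
Differentiating $\beta_K=\beta_y=0$ along the inner surface gives
\[
M=-\frac{\partial(\beta_K,\beta_y)}{\partial(2\epsilon,m)}\,\frac{\partial(2\epsilon,m)}{\partial(u,y)} .
\]
By Eqs.~\eqref{jac} and \eqref{surface}, $\det M=[1+O(r)]\,D$, where
\begin{equation}
D=(v\partial_v-y\partial_y)\,2\epsilon=mv\rho'(v)-2y^2\,[1+O(r)] .
\label{D}
\end{equation}
Here we used that $v\partial_v-y\partial_y$ annihilates $m$. Eq.~\eqref{matrix} gives $\operatorname{tr}M=-v+O(r^2)$. Since $mv=O(r^3)$, the eigenvalues are real and distinct for $r>0$:
\begin{equation}
e_{1,2}=\tfrac12\Big(-v\pm\sqrt{v^2+8y^2}\Big)+O(r^2).
\label{eigen}
\end{equation}

Let $\omega_0=\frac12(v+\sqrt{v^2+8y^2})$. On the physical sheet $0\le2\epsilon/y=v+y+O(r^2)$, which implies $\omega_0\geq r/2$ for small $r$. Hence $\omega=\omega_0[1+O(r)]$ is positive.

To find its minimum, put $z=y/\omega_0>0$. The identity $\omega_0^2-v\omega_0-2y^2=0$ gives $v=\omega_0(1-2z^2)$, and so
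\begin{equation}
2\epsilon=y(v+y)+O(r^3)=\omega_0^2\,\big(z+z^2-2z^3\big)+O(\omega_0^3).
\end{equation}
For $z>0$ the cubic has the maximum $(10+7\sqrt7)/54$, attained at $z=(1+\sqrt7)/6$. The smallest $\omega^2$ at given $\epsilon$ is therefore
\[
\frac{108\,\epsilon}{10+7\sqrt7}+O(\epsilon^{3/2})=\tfrac49\big(7\sqrt7-10\big)\,\epsilon+O(\epsilon^{3/2}).
\]
It is reached at $\delta\approx1.49\,\epsilon$. In the outer region $e_2=2-K+O(\delta)$ stays away from zero. This proves Eq.~\eqref{gap}. The argument uses Eq.~\eqref{ab} but not the Bethe ansatz.

\subsection{$d$-dependence}
\label{sec:ddep}
Wherever $\det M\neq0$, the fixed point and its exponents are analytic in $(d,N)$. For $N\leq2$ the physical sheet has $-y-O(r^2)\le v\le0$. There $D=-2y^2[1+O(r)]<0$, and no singularity occurs.

Now fix a small $\delta>0$. The physical sheet reduces to a single curve. In the inner region it is parametrized by $v\in[m/r_0,r_0]$, with $y=m/v$. Along it
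\begin{align}
R&=\rho(v)+\frac m{v^2}\,H(v,m/v),\label{R}\\
\frac{dR}{dv}&=\frac D{mv}=\rho'(v)-\frac{2m}{v^3}\,[1+O(r)],\qquad
\frac{d^2R}{dv^2}=\rho''(v)+\frac{6m}{v^4}\,[1+O(r)] .\label{dR}
\end{align}
For small $m$ the first derivative is negative at $v=m/r_0$. By Eq.~\eqref{rho} it is positive at $v=r_0$. At any of its zeros $v^3=8m[1+O(r)]$. There $r=O(m^{1/3})$, and the second derivative is positive because $m/v^4$ is of order $m^{-1/3}$. Every stationary point is thus a nondegenerate minimum, so there is exactly one. It lies at
\begin{equation}
v_-=2m^{1/3}+O(m^{2/3}),\qquad R(v_-)=1+\tfrac34\,m^{1/3}+O(m^{2/3}).
\end{equation}
This is the fold $\epsilon_-$ of Eq.~\eqref{folds}.

In the outer region we combine Eqs.~\eqref{outer} and \eqref{shape}. For small $\delta$ the function $R$ has exactly one stationary point with $T\leq3/4$. It is a nondegenerate maximum of height $\psi_*+O(\delta)$, which is the fold $\epsilon_+$. For $T\geq3/4$ we have $R<0.96$.

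In both regions $\det M$ has the sign of the slope of $R$. In the inner region this follows from Eq.~\eqref{dR}. In the outer region $\det M$ is the product of $\partial_y\beta_y<0$ and the $K$-derivative of Eq.~\eqref{reduced} at fixed $\epsilon$. That derivative equals $-[K+O(\delta)]\,d\epsilon/dK$, with $d\epsilon/dK$ taken along the curve.

Since $e_2<0$ throughout, the curve splits into three arcs, listed in order of increasing stiffness:
\begin{itemize}
\item the vortex arc V, on which $\epsilon$ decreases to $\epsilon_-$ and $e_1>0$;
\item the stable arc S, on which $\epsilon$ increases from $\epsilon_-$ to $\epsilon_+$ and $e_1<0$;
\item the sigma-model arc $\Sigma$, on which $\epsilon$ decreases from $\epsilon_+$ and $e_1>0$, at least up to $T=3/4$.
\end{itemize}
Both extrema of $\epsilon$ are nondegenerate. On approaching either fold we therefore have
\begin{equation}
\nu^{-1}\propto|\epsilon-\epsilon_\pm|^{1/2},\qquad \eta-\eta(\epsilon_\pm)\propto|\epsilon-\epsilon_\pm|^{1/2}.
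\end{equation}
The exponent $\omega$ stays nonzero. To leading order it equals $2m^{1/3}$ at $\epsilon_-$ and $K(T_*)-2\approx0.25$ at $\epsilon_+$.

\subsection{Critical exponents}
Put $\Delta=2\epsilon-m$. By Eq.~\eqref{surface}, $\Delta=y^2[1+O(r)]+O(mv)$. The last term is $O(m^{4/3})$ on the arc V and $O(y^3)$ for $N\leq2$. If $(d,N)\to(2,2)$ with $\Delta\gg|m|^{4/3}$, we therefore have $y\simeq\sqrt\Delta$ and $v\simeq m/\sqrt\Delta$. The trace and determinant of $M$ then give
\begin{equation}
\nu^{-1}\simeq\frac{\sqrt{m^2+8\Delta^2}-m}{2\sqrt\Delta},\qquad
\omega\simeq\frac{\sqrt{m^2+8\Delta^2}+m}{2\sqrt\Delta},\qquad
\eta\simeq\frac14-\frac m{8\sqrt\Delta},
\label{expV}
\end{equation}
where terms of order $r^2$ are dropped in $\eta$. At $d=2$ these expressions reduce to the leading terms of Eqs.~\eqref{exact} and \eqref{fourleg}. At $N=2$ they give $\nu^{-1}=\omega=2\sqrt\epsilon$, as does Eq.~\eqref{CHeq}. On the C-H line $\epsilon=m$ they are regular, with
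\begin{equation}
\nu^{-1}\simeq\sqrt\epsilon,\qquad \omega\simeq2\sqrt\epsilon,\qquad \eta\simeq\tfrac14-\tfrac18\sqrt\epsilon .
\end{equation}

Near the lower fold we put $v=\lambda m^{1/3}$ and hold $\lambda>0$ fixed. Eqs.~\eqref{D} and \eqref{R} give
\begin{equation}
\Delta\simeq m^{4/3}\Big(\frac\lambda4+\frac1{\lambda^2}\Big),\quad
e_1\simeq m\Big(\frac2{\lambda^3}-\frac14\Big),\quad
\omega\simeq\lambda m^{1/3},\quad
\eta\simeq\frac14-\frac{\lambda m^{1/3}}8 .
\end{equation}
Here $\lambda<2$ belongs to V and $\lambda>2$ to S.

In the outer region $e_1=\epsilon-\delta F'(K)+O(\delta^2)$. With Eqs.~\eqref{KT} and \eqref{F} we obtain, for $\delta\to0$ at fixed $T>0$,
\begin{equation}
\frac\epsilon\delta\to\frac{2\psi(T)}{\pi^2},\qquad
\frac{e_1}\delta\to-\frac{\psi'(T)}{\pi\psi(T)},\qquad
\eta\to\frac1{4h(T)^2},\qquad
e_2\to2-2h(T)^2 .
\label{expS}
\end{equation}
At large $T$ the running coupling \eqref{MP} reproduces the two-loop beta function \cite{MP1}. Eq.~\eqref{expS} then gives $\nu^{-1}=\epsilon+\epsilon^2/\delta+\dots$, in agreement with the $2+\epsilon$ expansion \cite{BZJ}. For $K>4$ the leading correction to scaling comes from four-derivative operators and not from $e_2$. The folds lie well below this value of $K$.

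\section{Fixed points}
\label{sec:fp}
The line $\epsilon=\delta/5$ corresponds to $R=\pi^2/10>0.96$. Above it, Sec.~\ref{sec:ddep} therefore accounts for every fixed point of the physical sheet. For small $\delta>0$ and small $\epsilon$ the count is as follows.
\begin{center}
\begin{tabular}{ccc}
\hline
range & critical fixed points & stable fixed points\\
\hline
$\delta/5\leq\epsilon<\epsilon_-$ & $\Sigma$ & none\\
$\epsilon_-<\epsilon<\epsilon_+$ & V and $\Sigma$ & S\\
$\epsilon>\epsilon_+$ & V & none\\
\hline
\end{tabular}
\end{center}
The ordered and disordered fixed points lie outside the region considered and are not listed. We have not proved that $\psi$ keeps decreasing for $T>3/4$, so we do not exclude further folds at $\epsilon<\delta/5$. They would not affect $e_2$.

For $N>2$ the inner surface also has fixed points with $y<0$. They cannot be reached from $y>0$ near the KT point, because $\dot y>0$ at $y=0$.

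In the wedge $\epsilon_-<\epsilon<\epsilon_+$ the fixed point S attracts an open set of couplings. It thus describes a phase with algebraic correlations, whose exponent $\eta$ depends only on $(d,N)$. For $\delta\to0$ this exponent falls from $1/4$ to $1/[2K(T_*)]\approx0.22$ across the wedge. The new phase is bounded by V on the side of small stiffness and by $\Sigma$ on the side of large stiffness.

When $d$ is raised at fixed small $\delta>0$, the sigma-model fixed point annihilates with S at $\epsilon_+$. The critical point that survives is V. It is connected to $\Sigma$ only by a path on which $d$ reverses twice. Annihilation is also the fate favored in Refs.~\cite{DR1,DR2} for the sigma-model fixed point at integer $N\geq3$. Our derivation does not extend to those values of $N$.

The wedge is narrow, and it is probably also short. A rough estimate of its length follows from joining Eqs.~\eqref{outer} and \eqref{R} into $R\approx\psi+m/u^2$. Folds then require $u^3\,d\psi/dK=2m$. By Eq.~\eqref{series} the left side is at most about $3\times10^{-4}$, a value reached at $u\approx0.18$. The two folds would thus merge in a cusp at $N-2\approx4\times10^{-4}$, with a smooth crossover beyond it. This is an extrapolation to finite $\delta$ and not one of our derived results. It would explain why Ref.~\cite{CJ} saw only a crossover.

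\section{Conclusion}
\label{sec:concl}
We have determined the singularities of the $O(N)$ critical exponents in the part of the vicinity of $(d,N)=(2,2)$ where the Cardy-Hamber line was expected. An analytic flow of the stiffness and the fugacity is compatible with the exact two-dimensional exponents only if $N-2$ acts as a source for the fugacity. The two coefficients of the resulting flow are fixed by $\nu$ and $\eta$. The flow then reproduces the four-leg exponent and the Bethe-ansatz value of $F(2)$, both of which the C-H equations miss by a factor of two. It passes two further tests at the next order.

The source term rules out the fixed-point collision in the limit in which it was predicted, and gives the lower bound \eqref{gap} on $\omega$. This is the limit that Ref.~\cite{CJ} could not resolve. The exponents are nevertheless singular there, on two fold lines that enclose a phase with algebraic order.

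These conclusions are conditional on (A1)--(A3), and they hold in a neighborhood of $(2,2)$ whose size we have not bounded. Locating the cusp in a controlled way would require the source term and the coefficient of $y^2$ at finite $K-2$.

\appendix
\section{Bounds on the function $\psi$}
\label{app:psi}
We prove Eq.~\eqref{shape}.

\paragraph{The range $T\leq3/4$.} In Eq.~\eqref{neumann} put $l_j=t_{j+1}-t_j$, so that $|l_j|\leq1$. With primes denoting $T$-derivatives, $W_n'=-\sigma W_n$, where
\[
0\le\sigma=\sum_{j=0}^n\frac{2Tl_j^2}{1+T^2l_j^2}\leq2(n+1)T,\qquad
\sigma'=\sum_{j=0}^n\frac{2l_j^2(1-T^2l_j^2)}{(1+T^2l_j^2)^2}\geq0 .
\]
Hence $0<W_n\leq1$, $W_n'\leq0$ and $W_n''=(\sigma^2-\sigma')W_n\leq4(n+1)^2T^2$. It follows that
\[
(T^nW_n)'\leq nT^{n-1},\qquad (T^nW_n)''\leq n(n-1)T^{n-2}+4(n+1)^2T^{n+2}.
\]
We keep the $n=0$ term exactly and sum these bounds over $n\geq1$:
\begin{align}
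\psi'&\leq-\frac{2T}{(1+T^2)^2}+\frac\pi{(\pi-T)^2},\label{b1}\\
\psi''&\leq\frac{6T^2-2}{(1+T^2)^3}+\frac{2\pi}{(\pi-T)^3}+4T^2\left[\frac{1+T/\pi}{(1-T/\pi)^3}-1\right].\label{b2}
\end{align}

Each term on the right of Eq.~\eqref{b2} increases on $[0,1]$; the first has derivative $24T(1-T^2)/(1+T^2)^4$. At $T=1/4$ the three terms are less than $-1.35$, $0.27$ and $0.10$. Thus $\psi''<0$ on $[0,1/4]$.

The right side of Eq.~\eqref{b1} is convex on $[0,1]$, because its derivative consists of the first two terms of Eq.~\eqref{b2}. It is less than $-0.06$ both at $T=1/4$ and at $T=3/4$. Thus $\psi'<0$ on $[1/4,3/4]$. Together with $\psi'(0)=1/\pi>0$, this proves the first three parts of Eq.~\eqref{shape}.

\paragraph{The range $T\geq3/4$.} For $t\geq0$ let $\alpha=\operatorname{arccot}t$. Then $k(t)=\sin^2\alpha/\pi$ and $\int_t^\infty k=\alpha/\pi$. On $[0,\pi/2]$ we have $\sin^2\alpha\leq\frac34\alpha$. Indeed, this holds at the endpoints, and at the only interior maximum of the difference, where $\sin2\alpha=3/4$, the two sides are about $0.83$ and $0.86$. For $0\le t\le T$ it follows that
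\[
k(t)+k(T-t)\leq\frac34\Big(\int_t^\infty k+\int_{T-t}^\infty k\Big)=\frac34\,\big[(1-\mathcal K)1\big](t).
\]
Applying the positive operator $(1-\mathcal K)^{-1}$ gives $G_T(t)+G_T(T-t)\leq3/4$. Since also $G_T\geq k$,
\[
G_T(T)=k(T)+\int_0^Tk(t)\,G_T(T-t)\,dt\leq k(T)+\int_0^Tk(t)\Big[\frac34-k(t)\Big]dt .
\]
With $\theta=\arctan T$ this reads
\[
\psi\leq\Phi(\theta)=\cos^2\theta+\frac{3\theta}4-\frac{\theta+\sin\theta\cos\theta}{2\pi}.
\]
On $[\arctan\frac34,\frac\pi4]$ we have $\sin2\theta\geq0.96$, so $\Phi'=\frac34-\sin2\theta-\frac1\pi\cos^2\theta<0$. On $[\frac\pi4,\frac\pi2]$ we have $\Phi''=-2\cos2\theta+\frac1\pi\sin2\theta\geq0$. Hence $\Phi$ is bounded by the larger of $\Phi(\arctan\frac34)<0.944$ and $\Phi(\frac\pi2)<0.929$. This proves the last part of Eq.~\eqref{shape}.

\section{Consistency at the next order}
\label{app:check}
This appendix is not needed for the derivation. It tests (A1) at $d=2$ and the slope \eqref{slope}.

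Put $x=-u$ and $\epsilon=0$. By (A2), the allowed terms of weight 3 are $xy^2$, $mx$, $my$ in $\dot x$, and $y^3$, $mx$, $my$ in $\dot y$. The last three can be removed by a substitution $x\to x+c_1y^2+c_2m$, $y\to y+c_3m$, which does not change the coefficient of $mx$ in $\dot x$. Up to $O_4$ the flow becomes
\begin{equation}
\dot x=y^2+m+C,\qquad \dot y=xy+m,\qquad C=p_0xy^2+p_1mx+p_2my,
\end{equation}
with $p_1=-F'(2)/F(2)$. Eqs.~\eqref{F} and \eqref{slope} predict $p_1=-\frac12-\frac14=-\frac34$.

For $N<2$ the critical point lies at $x=s+cs^2$, $y=s-cs^2$ up to $O(s^3)$, with $c=(p_0-p_1-p_2)/2$. Its stability matrix has
\[
\operatorname{tr}M=s+\tfrac12(3p_0-3p_1-p_2)s^2+O(s^3),\qquad
\det M=-2s^2+(p_0-3p_1-p_2)s^3+O(s^4).
\]
To the same order, Eqs.~\eqref{exact} and \eqref{fourleg} give $s-\frac78s^2$ and $-2s^2+\frac54s^3$. Hence
\begin{equation}
p_0=-\tfrac32,\qquad 3p_1+p_2=-\tfrac{11}4 .
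\label{cg}
\end{equation}
At $m=0$ the flow along the KT separatrix is then $\dot x=x^2+\frac13p_0x^3+\dots=x^2-\frac12x^3+\dots$. This is the known universal two-loop coefficient \cite{AGG,Lukyanov}, and is the first test.

For $N>2$ consider $Z=y(y-x)-m$, which obeys $\dot Z=(x-y)Z-yC$. At leading order $Z=0$ is invariant. It carries the trajectory
\[
y=\frac1\tau,\qquad x=\frac1\tau-m\tau,\qquad \tau=\text{const}-\ell>0 .
\]
This is the sigma-model trajectory, on which $y\simeq m/u$ in the ultraviolet. To first order in $C$,
\[
\frac{dZ}{d\tau}-m\tau Z=\frac{p_0}{\tau^4}+(p_1+p_2-p_0)\frac m{\tau^2}-p_1m^2 .
\]
With $\gamma=\frac43p_0-p_1-p_2$, the solution that does not grow in the ultraviolet is
\[
Z=-\frac{p_0}{3\tau^3}+\frac{\gamma m}\tau-(\gamma-p_1)\,m^2e^{m\tau^2/2}\int_\tau^\infty e^{-mt^2/2}\,dt .
\]
At fixed $\tau$ the last term is of order $m^{3/2}$. The $O(N)$ $S$-matrix \cite{ZZ} at fixed rapidity has an expansion in integer powers of $N-2$, so such a term should be absent. This requires $\gamma=p_1$, that is $2p_1+p_2=-2$. Together with Eq.~\eqref{cg} it gives $p_2=-\frac12$ and $p_1=-\frac34$, the value predicted by the integral equation. This is the second test.

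\end{document}
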